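\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathfrak B}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{On residually finite $\omega$-categorical groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\omega$-categorical, Boolean power, residually finite group, semiprimitive ring, predimension}
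\subjclass[2020]{03C35, 03C60}

\begin{abstract}
Every $\omega$-categorical structure is interpretable in an $\omega$-categorical semiprimitive ring, and in a residually finite $\omega$-categorical group of class two whose derived subgroup is minimal characteristic. The conditions proposed by Macpherson and Tent do not force a group of class two to be a Boolean power, even a filtered one; in odd prime exponent we give conditions which do.
\end{abstract}
\maketitle

\section{Introduction}
Call a countable structure \emph{$\omega$-categorical} if all countable models of its theory are isomorphic to it. By the theorem of Engeler, Ryll-Nardzewski and Svenonius, this means that its automorphism group has finitely many orbits on $n$-tuples for each $n$. The relations definable without parameters are then exactly the invariant ones.

The standard way to obtain an $\omega$-categorical group or ring with many finite quotients is to take the locally constant functions from the Cantor set to a finite group or ring, possibly restricting the values allowed on certain closed subsets. These are the (\emph{filtered}) \emph{Boolean powers}. Two classical theorems show that in important cases there is nothing else. By a theorem going back to Philip Hall, a countable non-abelian characteristically simple group with a proper subgroup of finite index is a Boolean power of a finite simple group \cite{Ap,Wi}. By Macintyre and Rosenstein \cite{MR}, an $\omega$-categorical ring with identity and without nilpotent elements is a finite product of filtered Boolean powers of finite fields. It is natural to ask how far these descriptions extend.

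\begin{problem}
\begin{enumerate}
\item \emph{(Macpherson and Tent \cite[Problem 3.2]{MT})} Which conditions make a locally finite, possibly $\omega$-categorical, group $G$ of nilpotency class two a Boolean power, or a filtered Boolean power? The conditions they propose are:
\begin{enumerate}
\item[(i)] no non-trivial characteristic subgroup of $G$ is properly contained in $G'$;
\item[(ii)] some subgroup of finite index in $G$ does not contain $G'$.
\end{enumerate}
\item Is there a description like that of \cite{MR} for all $\omega$-categorical semiprimitive rings, that is, for $\omega$-categorical rings modulo their Jacobson radical?
\end{enumerate}
\end{problem}

We prove a general theorem on subdirect powers of a finite group or ring, which shows that both classes are as complicated as the class of all $\omega$-categorical structures. Every such structure is interpretable in an $\omega$-categorical group satisfying (i) and (ii) which is not a filtered Boolean power of a finite group. It is also interpretable in an $\omega$-categorical subdirect power of the matrix ring $M_2(\F_p)$. So the proposed conditions fail, and (2) has a negative answer.

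We then give conditions that work. For countable groups of odd prime exponent we characterize the homogeneous Boolean powers of finite indecomposable groups, and in the $\omega$-categorical case we give a sufficient condition for being a filtered Boolean power. The negative results hold for every prime; the positive ones are proved only in odd prime exponent.

\subsubsection*{History of results}
Filtered Boolean powers originate with Arens and Kaplansky \cite{AK}. Their model theory was developed in \cite{MR} and by Burris and Werner \cite{BW}; see Mayr and Ru\v skuc \cite{MaR} for recent work. Wilson \cite{Wi} and Apps \cite{Ap} showed that an $\omega$-categorical group has a finite characteristic series whose factors are elementary abelian groups, Boolean powers of finite simple groups, or perfect $p$-groups. Apps \cite{Ap2} also studied finite extensions of Boolean powers. Baldwin and Rose \cite{BR} began the study of $\omega$-categorical rings through their radical, which Cherlin \cite{Ch} proved to be nilpotent. The semiprimitive quotient is understood in the commutative and in the stable case, and the general case is reported as open in \cite{DDT}. Cherlin, Saracino and Wood \cite{CSW} constructed continuum many $\omega$-categorical nilpotent groups and rings by amalgamation, without control of their finite quotients.

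Our construction has two steps. A variant of Hrushovski's predimension method \cite{Hr,Ev} codes a graph in a vector space $V$, so that the code can be read off a compact set $Y$ of linear forms on $V$. We then place $Y$ in the Cantor set as a nowhere dense subset, and take the functions whose restriction to $Y$ belongs to $V$. The complement of $Y$ supplies the finite quotients, while the graph survives in the behaviour of the functions near $Y$.

Section \ref{bool} fixes terminology and collects the facts we quote. In Section \ref{blocks} we build the space $V$, and in Section \ref{forms} the set $Y$. Section \ref{sub} contains the main result, Theorem \ref{main}, which is applied to groups and rings in Section \ref{appl}. The positive results are proved in Section \ref{supp}, and Section \ref{quest} lists some questions.

\section{Boolean powers}\label{bool}
Languages are countable, interpretations are without parameters, and rings need not have an identity. When we treat groups and rings together we write the group law additively, even if it is not commutative, and \emph{ideal} means normal subgroup.

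A \emph{Boolean space} is a compact Hausdorff space with a basis of clopen sets. We write $C(S,H)$ for the locally constant functions from a space $S$ to $H$, and $C_c(S,H)$ for those with compact support.

\begin{definition}
Let $H$ be a group or a ring.
\begin{enumerate}
\item $B[H]$ and $B^-[H]$ denote $C_c(S,H)$, where $S$ is the Cantor set and the Cantor set minus a point, respectively.
\item A \emph{filtered Boolean power} of $H$ is a structure of the form
$$\{f\in C(S,H): f(S_i)\subseteq H_i\text{ for all }i\le m\},$$
where $S$ is a Boolean space, the $S_i$ are closed in $S$, and the $H_i$ are subgroups or subrings of $H$.
\end{enumerate}
\end{definition}

The following obstruction will apply to all our examples.

\begin{lemma}\label{obstruction}
Let $G$ be a group or ring with an $\Aut(G)$-invariant ideal $K$ of infinite index. Suppose that whenever $G=G_1\times G_2$, one of the two factors lies in $K$. Then $G$ is not a filtered Boolean power of a finite group or ring. Nor is it isomorphic to $B[H]$ or $B^-[H]$ for any $H$.
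\end{lemma}
\begin{proof}
Suppose $G\le C(S,H)$ is a filtered Boolean power with $H$ finite. Choose more than $|H|$ elements $g_i$ which are distinct modulo $K$, and partition $S$ into finitely many clopen cells on which all the $g_i$ are constant. This decomposes $G$ as a direct product, with at most one factor not contained in $K$. So there is a cell $D$ such that every element of $G$ vanishing on $D$ lies in $K$. But two of the $g_i$ agree on $D$, a contradiction.

Both the Cantor set and the Cantor set minus a point are homeomorphic to two disjoint copies of themselves. So $B[H]$ and $B^-[H]$ are products of two factors which are exchanged by an automorphism. Such a decomposition of $G$ would give $G=K$.
\end{proof}

We quote three results.

\begin{fact}[Knaster and Reichbach \cite{KR}]\label{KR}
A homeomorphism between closed nowhere dense subsets of two Cantor sets extends to a homeomorphism of the Cantor sets.
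\end{fact}

\begin{fact}[Rado \cite{Ra}]\label{rado}
Let $T_1,\dots,T_n$ be subsets of a vector space such that, for every $k$, any $k$ of them span a subspace of dimension at least $k$. Then there are linearly independent vectors $t_i\in T_i$.
\end{fact}

\begin{fact}\label{graph}
Every $\omega$-categorical structure is interpretable in an $\omega$-categorical graph.
\end{fact}
Indeed, by an encoding due to Hrushovski it is interpretable in an $\omega$-categorical structure in a finite language \cite[Section 7.4]{Ho}, and the latter is bi-interpretable with a graph \cite[Theorem 5.5.1]{Ho}.

\section{Vector spaces with blocks}\label{blocks}
Fix a prime $p$ and a non-empty countable $\omega$-categorical graph $\Gamma$. All vector spaces are over $\F_p$.

\begin{definition}
A \emph{configuration} is a vector space $A$ with a colouring $\pi:A\setminus\{0\}\to\Gamma$ which is invariant under non-zero scalars, and a set $P(A)$ of subspaces of dimension $5$ or $6$, called \emph{blocks}. We require that
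\begin{itemize}
\item the non-zero vectors of a $5$-dimensional block all have the same colour;
\item the set of colours on a $6$-dimensional block is an edge of $\Gamma$.
\end{itemize}
A subspace $D\le A$ is a configuration with $P(D)=\{T\in P(A):T\le D\}$. Isomorphisms are linear and preserve blocks and colours. For finite $D$ put
$$\delta(D)=\dim D-2|P(D)|.$$
A finite subspace $A$ of $B$ is \emph{closed}, written $A\prec B$, if $\delta(A)<\delta(D)$ for all finite $D$ with $A<D\le B$.
\end{definition}

Since $P(D\cap D')=P(D)\cap P(D')$ and $P(D+D')\supseteq P(D)\cup P(D')$, we have
$$\delta(D+D')+\delta(D\cap D')\le\delta(D)+\delta(D').$$
It follows that $A\prec B$ and $D\le B$ imply $A\cap D\prec D$, and hence that $\prec$ is transitive.

Let $\K$ be the class of finite configurations all of whose subspaces $D$ satisfy
\begin{equation}\label{control}
|P(D)|\le 2^{\delta(D)-3}.
\end{equation}
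A single block belongs to $\K$.

\begin{remark}\label{small}
In a member of $\K$, a subspace containing a block has $\delta\ge3$, and one containing two blocks has $\delta\ge4$. Hence all subspaces of dimension at most $2$ are closed, and no block properly contains another.
\end{remark}

\begin{lemma}\label{amalgam}
Let $B_1,B_2\in\K$ have a common closed subspace $A$. Give $E=B_1\oplus_AB_2$ the blocks of $B_1$ and $B_2$, and extend the colouring in any scalar-invariant way. Then $E\in\K$ and $B_1,B_2\prec E$.
\end{lemma}
\begin{proof}
For $D\le E$ put $D_i=D\cap B_i$ and $D_0=D\cap A$. Then $P(D)=P(D_1)\cup P(D_2)$ and $D\ge D_1+D_2$, so
$$\delta(D)\ge\delta(D_1)+\delta(D_2)-\delta(D_0).$$
If $P(D)=P(D_i)$ for some $i\in\{1,2\}$, then $\delta(D)\ge\delta(D_i)$, and \eqref{control} for $D$ follows from \eqref{control} for $D_i$. Otherwise both $D_1$ and $D_2$ properly contain $D_0$, which is closed in each of them. Thus $\delta(D)\ge\delta(D_i)+1$ for $i=1,2$, and
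$$|P(D)|\le|P(D_1)|+|P(D_2)|\le 2\cdot2^{\delta(D)-4}.$$
Finally, if $D>B_1$ then $D_2>A$, so $\delta(D)\ge\delta(B_1)+\delta(D_2)-\delta(A)>\delta(B_1)$. The same holds for $B_2$.
\end{proof}

The class $\K$ has countably many isomorphism types, and $0$ is closed in each member. Fra\"iss\'e's construction therefore yields a \emph{generic} configuration $(V,P,\pi)$. This is the union of a chain of finite closed subspaces in $\K$, such that whenever $A\prec V$ and $A\prec B\in\K$, there is an isomorphism over $A$ from $B$ onto a closed subspace of $V$. By back-and-forth, any isomorphism between finite closed subspaces of two generic configurations extends to an isomorphism of the configurations. Note that $V$ is infinite and $\pi$ is onto.

Let $\Lambda$ be the group of linear automorphisms $\gamma$ of $V$ which permute the blocks and satisfy $\pi\gamma=\sigma\pi$ for some $\sigma\in\Aut(\Gamma)$.

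\begin{proposition}\label{oligo}
The group $\Lambda$ has finitely many orbits on $V^n$ for every $n$, and it induces every automorphism of $\Gamma$.
\end{proposition}
\begin{proof}
For $\sigma\in\Aut(\Gamma)$ the configuration $(V,P,\sigma\pi)$ is again generic. Hence a linear bijection $\gamma$ between finite closed subspaces which matches their blocks and satisfies $\pi\gamma=\sigma\pi$ extends to an element of $\Lambda$ inducing $\sigma$. For the zero subspace this is the second assertion.

Given $\bar v\in V^n$, consider the finite subspaces $D$ containing $\bar v$ for which $\delta(D)$ is least. They have $\delta(D)\le n$, so $\dim D\le n+2^{n+1}$ by \eqref{control}. A maximal one is closed in $V$. Enumerate it. There are finitely many possibilities for its linear structure, its blocks, the position of $\bar v$, and the $\Aut(\Gamma)$-orbit of its tuple of colours. By the first paragraph these data determine the orbit of $\bar v$.
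\end{proof}

\begin{proposition}\label{recover}
Two non-zero vectors $v,v'$ have the same colour if and only if there are $5$-dimensional blocks $T\ni v$ and $T'\ni v'$ with $T\cap T'\ne0$. Two distinct colours are adjacent if and only if they both occur on some $6$-dimensional block. In particular, $(V,+,P)$ interprets $\Gamma$.
\end{proposition}
\begin{proof}
Both conditions are sufficient by definition. The second is necessary because a $6$-dimensional block coloured by a given edge embeds in $V$.

Suppose $v$ and $v'$ have colour $a$, and take a finite $B\prec V$ containing them. By Remark \ref{small} and Lemma \ref{amalgam} we may amalgamate $B$ over $\langle v\rangle$ with a $5$-dimensional block $T$ of colour $a$. If $v'\in\langle v\rangle$, put $T'=T$. Otherwise pick $u\in T\setminus\langle v\rangle$. The vectors $cu+c'v'$ with $c,c'\ne0$ lie in neither $B$ nor $T$, so we may give them colour $a$. We can then amalgamate with a second block $T'$ of colour $a$ over $\langle u,v'\rangle$. In both cases $B$ is closed in the resulting member of $\K$, which therefore embeds in $V$ over $B$.
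\end{proof}

\section{Linear forms}\label{forms}
Give $V^*=\mathrm{Hom}(V,\F_p)$ the topology of pointwise convergence, and put
$$Y=\{\xi\in V^*:\xi|_T\ne0\text{ for every block }T\}.$$
This is a closed subset of $V^*$, hence a metrizable Boolean space. The group $\Lambda$ acts on it by $\xi\mapsto\xi\circ\gamma^{-1}$. The blocks are sparse enough for $Y$ to be large.

\begin{lemma}\label{extend}
Let $A\le V$ have dimension at most $6$ and contain no block. Then every linear form on $A$ extends to an element of $Y$.
\end{lemma}
\begin{proof}
By compactness it suffices to find an extension which is non-zero on finitely many given blocks $T_1,\dots,T_n$. Each $T_i$ has non-zero image in $V/A$. If $D$ is the sum of $k\ge2$ of them, then by Remark \ref{small}
$$\dim D=\delta(D)+2|P(D)|\ge4+2k\ge k+6,$$
so the image of $D$ in $V/A$ has dimension at least $k$. By Fact \ref{rado} there are $t_i\in T_i$ which are linearly independent modulo $A$. Choose an extension sending each $t_i$ to $1$.
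\end{proof}

\begin{corollary}\label{Y}
\begin{enumerate}
\item For any non-zero $v,w\in V$ there is $\xi\in Y$ with $\xi(v)\ne0$ and $\xi(w)\ne0$.
\item The blocks are the minimal subspaces of dimension at most $6$ on which no element of $Y$ vanishes.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma \ref{extend} to $\langle v,w\rangle$. For (2), apply it to the zero form, and recall that no block properly contains another.
\end{proof}

By (1), evaluation embeds $V$ in $C(Y,\F_p)$. From now on we regard $V$ as a space of functions on $Y$.

\section{Subdirect powers}\label{sub}
For an element $a$ of a group $H$, let $J_H(a)$ be the normal subgroup generated by the commutators $[a,b]$ with $b\in H$. If $H$ is a ring, let $J_H(a)$ be the ideal generated by the products $ab$ and $ba$ with $b\in H$.

\begin{definition}
A pair $(F,C)$ is \emph{admissible} if either
\begin{itemize}
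\item $F$ is a finite group and $C$ is a non-central subgroup of order $p$; or
\item $F$ is a finite ring and $C$ is a subring of order $p$ with $CC=0$ and $FC+CF\ne0$.
\end{itemize}
\end{definition}
In both cases $J_F(c)$ is the same non-zero ideal for all non-zero $c\in C$. Fix an admissible pair, and identify the additive group of $C$ with $\F_p$.

The space $X=Y\times2^\omega$ is a Cantor set. We identify $Y$ with the closed nowhere dense subset $Y\times\{0\}$, and define
$$G=\{f\in C(X,F):f|_Y\in V\},\qquad K=\{f\in C(X,F):f|_Y=0\}.$$
Then $G$ is a countable subgroup or subring of $C(X,F)$, and $K$ is an ideal of $G$. Every locally constant function on $Y$ extends to $X$, so restriction identifies the additive group of $G/K$ with $V$. Evaluation at a point of $X\setminus Y$ maps $G$ onto $F$. As these points are dense, $G$ is a subdirect power of $F$.

\begin{lemma}\label{orbits}
Let $\Sigma$ be the group of homeomorphisms of $X$ which preserve $Y$ and act on it as some element of $\Lambda$. It acts on $G$ by automorphisms, and it induces every element of $\Lambda$ on $V$. Two tuples $\bar f,\bar f'\in G^n$ lie in the same $\Sigma$-orbit if their restrictions to $Y$ lie in the same $\Lambda$-orbit and they have the same range as maps $X\to F^n$.
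\end{lemma}
\begin{proof}
The action is $f\mapsto f\circ h^{-1}$, and every element of $\Lambda$ is induced by Fact \ref{KR}. For the last assertion, take a homeomorphism $\eta$ of $Y$ coming from $\Lambda$ such that $\bar f'\circ\eta=\bar f$ on $Y$. For $\bar a$ in the common range, the fibres $X_{\bar a}$ of $\bar f$ and $X'_{\bar a}$ of $\bar f'$ are Cantor sets. The map $\eta$ sends the closed nowhere dense subset $Y\cap X_{\bar a}$ onto $Y\cap X'_{\bar a}$. By Fact \ref{KR} it extends to a homeomorphism $X_{\bar a}\to X'_{\bar a}$. The union $h$ of these finitely many maps lies in $\Sigma$, and $\bar f'\circ h=\bar f$.
\end{proof}

\begin{theorem}\label{main}
The structure $G$ is an $\omega$-categorical subdirect power of $F$. It interprets $\Gamma$, and every automorphism of $\Gamma$ is induced by one of $G$. It is not a filtered Boolean power of a finite group or ring, and is not isomorphic to any $B[H]$ or $B^-[H]$.
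\end{theorem}
\begin{proof}
By Proposition \ref{oligo} and Lemma \ref{orbits}, $G$ is $\omega$-categorical. We must recover $V$ and its blocks from the algebraic structure of $G$. Write $J(g)$ for $J_G(g)$. For $t\in F$ and a clopen set $D$ disjoint from $Y$, let $t_D\in K$ have value $t$ on $D$ and $0$ elsewhere.

\begin{claim}\label{J}
$J(g)=\{k\in K:k(x)\in J_F(g(x))\text{ for all }x\in X\}$.
\end{claim}
\begin{proof}[Proof of Claim]
The right-hand side is an ideal of $G$. It contains the generators of $J(g)$, since commutators, respectively products, vanish in $C$. Conversely, each of its elements is a finite sum of functions $t_D$, where $g$ has a constant value $a$ on $D$ and $t\in J_F(a)$. The functions $b_D$ with $b\in F$ form a copy of $F$, and the commutator or product of $g$ with $b_D$ equals that of $a_D$ with $b_D$. Hence $t_D\in J(g)$.
\end{proof}

\begin{claim}\label{Kinv}
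An element $g$ lies outside $K$ if and only if $J(g)$ is the union of a strictly increasing sequence $J(h_0)<J(h_1)<\cdots$. In particular $K$ is $\Aut(G)$-invariant.
\end{claim}
\begin{proof}[Proof of Claim]
Let $g\in K$. Consider the finitely many functions $t_D\in J(g)$, where $D=g^{-1}(a)$ for some $a\ne0$ and $t\in J_F(a)$. If they all lie in $J(h)$, then $J_F(g(x))\le J_F(h(x))$ for all $x$, so $J(g)\le J(h)$. Thus there is no such sequence.

Let $g\notin K$. Write $X\setminus Y$ as an increasing union of clopen sets $D_n$, and let $h_n$ agree with $g$ on $D_n$ and vanish elsewhere. By Claim \ref{J}, $J(g)$ is the increasing union of the $J(h_n)$. Now $g$ equals a non-zero element of $C$ on a neighbourhood of some point of $Y$, and this neighbourhood is not contained in $D_n\cup Y$. So $J(h_n)\ne J(g)$ for all $n$, and a subsequence is strictly increasing.
\end{proof}

\begin{claim}\label{zero}
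Elements $g_1,\dots,g_r$ have no common zero in $Y$ if and only if for every $g\in G$ there is $k\in K$ with
$$J(g)\le J(g_1)+\dots+J(g_r)+J(k).$$
\end{claim}
\begin{proof}[Proof of Claim]
Suppose there is no common zero, and let $g\in G$. Partition $X$ into clopen cells on which $g,g_1,\dots,g_r$ are constant. Let $k$ agree with $g$ on the cells disjoint from $Y$, and vanish on the others. On a cell meeting $Y$ the value of $g$ lies in $C$, and some $g_i$ has a non-zero value in $C$. So the restriction of an element of $J(g)$ to any one cell lies in $J(k)$ or in some $J(g_i)$, which gives the inclusion.

Suppose $\xi\in Y$ is a common zero. As $\xi$ is a non-zero form, there is $g\in G$ with $g(\xi)\ne0$. Given $k\in K$, take a neighbourhood of $\xi$ on which $g$ is constant and $g_1,\dots,g_r,k$ vanish. It contains a non-empty clopen set $D$ disjoint from $Y$. For non-zero $t\in J_F(g(\xi))$, the function $t_D$ lies in $J(g)$ but not in the right-hand side.
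\end{proof}

By Claims \ref{Kinv} and \ref{zero} and Corollary \ref{Y}(2), the group $\Aut(G)$ acts on $V=G/K$ and permutes the blocks. Since invariant relations are definable, $G$ interprets $(V,+,P)$, and hence $\Gamma$ by Proposition \ref{recover}. Every automorphism of $\Gamma$ lifts to $\Lambda$, and then to $\Sigma$.

Finally, suppose $G=G_1\times G_2$ and $g_i\in G_i\setminus K$ for $i=1,2$. Then $J(g_i)\le G_i$, so $J(g_1)\cap J(g_2)=0$. By Corollary \ref{Y}(1), however, there is a non-empty clopen set disjoint from $Y$ on which $g_1$ and $g_2$ both have constant non-zero values in $C$. This contradicts Claim \ref{J}. So Lemma \ref{obstruction} applies.
\end{proof}

\section{Applications to groups and rings}\label{appl}
\begin{theorem}\label{groups}
Let $p$ be a prime and $\mathfrak M$ an $\omega$-categorical structure. There is a residually finite $\omega$-categorical $p$-group $G$ of class two, of exponent $p$ if $p$ is odd, such that:
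\begin{enumerate}
\item $Z(G)=G'$, and $G$ satisfies conditions \emph{(i)} and \emph{(ii)};
\item $G$ interprets $\mathfrak M$;
\item $G$ is not a filtered Boolean power of a finite group, and is not isomorphic to any $B[H]$ or $B^-[H]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Fact \ref{graph}, take an $\omega$-categorical graph $\Gamma$ interpreting $\mathfrak M$. Let $F$ be the group of upper unitriangular $3\times3$ matrices over $\F_p$, and let $C$ be generated by $1+e_{12}$. Theorem \ref{main} gives a residually finite $\omega$-categorical group $G$ with (2) and (3).

Both $Z(G)$ and $G'$ consist of the elements of $K$ with values in $Z(F)=F'$. The kernel of evaluation at a point of $X\setminus Y$ witnesses (ii).

For (i), let $N\le G'$ be characteristic in $G$, and let $k\in N$ take a non-zero value $t$. Choose a non-empty proper clopen subset $D$ of $k^{-1}(t)$. The functions $k$ and $k-t_D$ vanish on $Y$ and have the same range, so they are conjugate under $\Sigma$ by Lemma \ref{orbits}. Hence $t_D\in N$. By the same lemma, $N$ contains $t_{D'}$ for every non-empty clopen $D'$ disjoint from $Y$. These functions generate $G'$.
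\end{proof}

\begin{theorem}\label{rings}
For every prime $p$, every $\omega$-categorical structure is interpretable in an $\omega$-categorical ring with identity which is a subdirect power of $M_2(\F_p)$, and hence semiprimitive.
\end{theorem}
\begin{proof}
Choose $\Gamma$ as before, and apply Theorem \ref{main} with $F=M_2(\F_p)$ and $C=\F_pe_{12}$. Call the resulting ring $R$, and put $R_1=R+\F_p1\le C(X,F)$. This is a subdirect power of $F$. The group $\Sigma$ has finitely many orbits on $R_1^n$ for each $n$, so $R_1$ is $\omega$-categorical.

A homomorphism from $R_1$ onto $\F_p$ kills $K$, because $K$ is generated by copies of the simple non-commutative ring $F$. It then kills $R$, because $R/K$ has zero multiplication. So $R$ is the kernel of the only such homomorphism. It is therefore definable in $R_1$, and $R_1$ interprets $\Gamma$.
\end{proof}

\begin{corollary}\label{many}
Each of the following classes contains $2^{\aleph_0}$ pairwise non-isomorphic countable $\omega$-categorical members, some of which have undecidable theory:
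\begin{enumerate}
\item the residually finite $p$-groups of class two satisfying \emph{(i)} and \emph{(ii)};
\item the semiprimitive rings with identity of characteristic $p$;
\item the subdirect powers of any given finite group with a non-central element of prime order.
\end{enumerate}
\end{corollary}
\begin{proof}
There are $2^{\aleph_0}$ non-isomorphic $\omega$-categorical directed graphs \cite{He}. Each is interpretable in an $\omega$-categorical member of the class, and a given member interprets only countably many of them. Non-isomorphic countable $\omega$-categorical structures have different theories, and only countably many theories are decidable.
\end{proof}

\begin{remark}
The space $X\setminus Y$ is homeomorphic to the Cantor set minus a point, so $K\cong B^-[F]$. If $F$ is a non-abelian finite simple group, all the groups in Theorem \ref{main} are thus extensions of the same characteristically simple group $B^-[F]$ by the same elementary abelian group. Even when the series of Wilson and Apps has just these two factors, the extension can interpret any prescribed $\omega$-categorical structure.
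\end{remark}

\section{Supports}\label{supp}
We turn to conditions which do give a Boolean power. In this section $p$ is odd, and $G$ is a countable group of exponent $p$ and class two with $Z(G)=G'$. The last assumption is harmless, since it can be arranged by splitting off an elementary abelian direct factor. We use the idempotents of the ring of scalars of a bilinear map (see Myasnikov \cite{My}), and their stalks in the sense of Pierce \cite{Pi}.

Put $A=G/Z(G)$ and $U=G'$, and let $\beta:A\times A\to U$ be the commutator map. It is non-degenerate and its values span $U$. By the Baer correspondence we may identify $G$ with $A\times U$ under the law
$$(a,u)(a',u')=(a+a',\,u+u'+\tfrac12\beta(a,a')).$$

A \emph{projection} is a pair of idempotent endomorphisms of $A$ and $U$, both denoted by $e$, with $\beta(ea,a')=\beta(a,ea')=e\beta(a,a')$ for all $a,a'$. A projection gives a decomposition $G=eG\times(1-e)G$, and every direct decomposition of $G$ induces a projection. For projections $e,f$ we have
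$$ef\beta(a,a')=\beta(fa,ea')=fe\beta(a,a').$$
So $e$ and $f$ commute on $U$, and by non-degeneracy also on $A$. The projections therefore form a Boolean algebra $\B$, on which $\Aut(G)$ acts.

\begin{definition}
A \emph{direct ideal} of $A$ is a subspace $\bigcup_{e\in I}eA$, where $I$ is an ideal of $\B$; that is, a directed union of images of direct factors of $G$. We say that $G$ \emph{has supports} if for every $z$ in $A$ or $U$ there is a least projection $|z|$ fixing $z$.
\end{definition}

Assume for the moment that $G$ has supports. Then $ez=0$ if and only if $e|z|=0$. Moreover $|ez|=e|z|$ and $|\beta(a,a')|\le|a||a'|$. We also have $|z+z'|\le|z|\vee|z'|$, with equality when $|z||z'|=0$. So $\{|a|:a\in A\}$ is a countable ideal of $\B$, and it contains $|u|$ for all $u\in U$.

Let $S$ be the Stone space of this Boolean ring. It is locally compact and second countable, and we identify the $|a|$ with its compact open subsets. The map
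$$O\mapsto A_O=\{a\in A:|a|\subseteq O\}$$
is an $\Aut(G)$-equivariant bijection from the open subsets of $S$ to the direct ideals.

For $s\in S$, let $A_s$ and $U_s$ be the quotients of $A$ and $U$ by the elements whose support misses $s$. They define a quotient $G_s=A_s\times U_s$ of $G$, the \emph{stalk} at $s$. We shall use the following immediate properties.
\begin{itemize}
\item For $g=(a,u)$, the set of $s$ with $g_s\ne1$ is the compact open set $|a|\cup|u|$. So for a finite subgroup $L$, the kernel of $L\to G_s$ is locally constant in $s$.
\item If $e$ is compact open, then $(eg)_s=g_s$ for $s\in e$, and $(eg)_s=1$ otherwise.
\item The sets $O_d=\{s:\dim A_s\ge d\}$ are open and $\Aut(G)$-invariant.
\end{itemize}

The next theorem is the analogue of Hall's theorem in class two. Conditions (b) and (c) take the place of (i) and (ii).

\begin{theorem}\label{hall}
The group $G$ is isomorphic to $B[H]$, to $B^-[H]$, or to a finite or countably infinite restricted direct power of $H$, for some finite directly indecomposable group $H$, if and only if
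\begin{enumerate}
\item[(a)] $G$ has supports;
\item[(b)] the only $\Aut(G)$-invariant direct ideals are $0$ and $A$; and
\item[(c)] some proper direct ideal has finite index in $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a)--(c). By (b), the only invariant open subsets of $S$ are $\emptyset$ and $S$. By (c) some $A_s$ is finite, of dimension $d$ say. Then $O_d=S$ and $O_{d+1}=\emptyset$, so every $A_s$ has dimension $d$.

Fix $s$, and choose $a_1,\dots,a_d\in A$ mapping to a basis of $A_s$. Let $L$ be the finite subgroup $\langle a_i:i\le d\rangle\times\langle\beta(a_i,a_j):i,j\le d\rangle$. On some compact open neighbourhood $e$ of $s$ the maps $L\to G_t$ have a constant kernel $L_0$. For $t\in e$ the $a_i$ remain independent in $A_t$, so they form a basis, and $L\to G_t$ is onto. This identifies all these stalks with $H=L/L_0$. For $g\in G$ the function $t\mapsto g_t$ is then locally constant on $e$. Every locally constant function arises in this way, by restricting elements of $L$ to the cells of a clopen partition and multiplying. So $eG\cong C(e,H)$.

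In particular, the set of points with stalk isomorphic to $H$ is open and invariant, so it equals $S$. Writing $S$ as a countable disjoint union of sets $e$ as above, we get $G\cong C_c(S,H)$. The isolated points form an invariant open set. Hence $S$ is discrete, a Cantor set, or a Cantor set minus a point. Finally, a proper decomposition of $H$ would give a projection below $e$ which is not a compact open subset of $S$. So $H$ is directly indecomposable.

Conversely, let $G=C_c(S',H)$, with $H$ as in the statement and $S'$ one of the spaces listed. Clopen subsets of $S'$ give projections. An arbitrary projection commutes with these, so at each point of $S'$ it induces a projection of $H$, which must be $0$ or $1$. Applying it to a function which is constant and non-central near a given point, we see that this value is locally constant. So $\B$ is the algebra of clopen subsets of $S'$. Now (a) and (c) are clear, and (b) holds because the homeomorphism group of $S'$ is transitive.
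\end{proof}

For filtered powers we follow the method of Arens and Kaplansky \cite{AK}, with free permutation actions in place of embeddings of finite fields.

\begin{theorem}\label{filtered}
Suppose $G$ is $\omega$-categorical and has supports, and the direct ideals of finite index have trivial intersection. Then $G$ is a filtered Boolean power of a finite group.
\end{theorem}
\begin{proof}
As $G$ has finitely many characteristic subgroups, the chain $(O_d)$ is constant from some $d$ on. All stalks over $O_d$ are then infinite. Suppose $O_d\ne\emptyset$. Take $a\ne0$ with $|a|\subseteq O_d$, and a direct ideal $A_O$ of finite index omitting $a$. A point of $|a|\setminus O$ has finite stalk, a contradiction. So $O_d=\emptyset$, and the order of every stalk divides $N=p^{d+d^2}$.

Let $S^+$ be the Boolean space obtained by adding a point at infinity to $S$, with trivial stalk. Write $G$ as the union of finite subgroups $1=L_0\le L_1\le\cdots$. Choose successively finer clopen partitions $\mathcal P_n$ of $S^+$ such that the kernel of $L_n\to G_s$ is a fixed subgroup $L_{n,D}$ on each cell $D\in\mathcal P_n$.

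We choose by induction a free action of $L_n/L_{n,D}$ on $\{1,\dots,N\}$ for each $D\in\mathcal P_n$, extending the action chosen for the cell of $\mathcal P_{n-1}$ containing $D$. This is possible because free actions on $N$ points exist, restrict to free actions of subgroups, and are unique up to conjugacy. Together these actions define a homomorphism $\rho:G\to C(S^+,\Sym(N))$, with $\rho(g)(s)=1$ if and only if $g_s=1$.

So $\rho$ is injective. Its image is closed under changing a function to $1$ on a clopen set. By compactness, the image consists of all locally constant $f$ such that $f(s)\in\rho(G)(s)$ for every $s$. For $H\le\Sym(N)$ the set $S_H=\{s:\rho(G)(s)\le H\}$ is closed, and
$$\rho(G)=\{f\in C(S^+,\Sym(N)):f(S_H)\subseteq H\text{ for all }H\le\Sym(N)\}.\qedhere$$
\end{proof}

\begin{remark}
The existence of supports cannot be omitted from Theorem \ref{filtered}. In the groups of Theorem \ref{groups}, the kernels of evaluation at the points of $X\setminus Y$ give direct ideals of finite index with trivial intersection.
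\end{remark}

\section{Questions and final remarks}\label{quest}
The rings of Theorem \ref{rings} have non-zero nilpotent ideals modulo $K$, so they are not von Neumann regular. Regular rings lie between the classified case of \cite{MR} and the semiprimitive rings.

\begin{question}
Are there only countably many $\omega$-categorical von Neumann regular rings?
\end{question}

In the groups of Theorem \ref{groups}, the subgroup $K$ is characteristic and lies strictly between $Z(G)$ and $G$.

\begin{question}
Can the groups in Theorem \ref{groups} be chosen so that $\Aut(G)$ also acts irreducibly on $G/Z(G)$?
\end{question}

Although our groups are not Boolean powers, each has $B[F]$ as a direct factor. One may therefore ask whether a weaker form of the structure sought by Macpherson and Tent is always present.

\begin{question}
Is every residually finite $\omega$-categorical group either virtually abelian or able to interpret, with parameters, the atomless Boolean algebra?
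\end{question}

\end{document}
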